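\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, booktabs, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\HH}{Ht}

\title[Lagrange spectra of circles and spheres]{Lagrange spectra of circles and spheres: a short proof of the Cha--Kim correspondence}
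\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cha and Kim identified the intrinsic Lagrange spectra of three circles and three spheres with spectra of $\R$ and $\CC$. Their proof rests on an identity between heights, which they verify by a separate gcd computation for each space. We prove the identity for all six spaces by one short argument, which compares a rational point with a Farey neighbor. Their theorems on Lagrange numbers and on Ford horospheres follow in full.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classical Lagrange number of a real irrational $\xi$ is the upper limit of $(q^2|\xi-p/q|)^{-1}$ over reduced fractions $p/q$. The same quantity makes sense for a closed subset $\mathcal X$ of a Euclidean space, given a countable dense subset $\mathcal Z$ with a height function $\HH$. The \emph{Lagrange number} of $P\in\mathcal X\setminus\mathcal Z$ is
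\begin{equation}\label{eq:L}
L_{(\mathcal X,\mathcal Z)}(P)=\limsup_{Z\in\mathcal Z}\frac1{\HH(Z)\,|P-Z|}\in[0,\infty],
\end{equation}
and its positive values form the \emph{Lagrange spectrum} $\LLL(\mathcal X,\mathcal Z)$. In \emph{intrinsic} approximation on a sphere $\bS\subset\R^l$, one takes $\mathcal Z=\bS\cap\Q^l$. The height $\HH_\bS(\bz)$ is then the least positive integer $q$ with $q\bz\in\Z^l$.

The initial discrete part of the spectrum of the unit circle was found by Kopetzky \cite{Kop85}, and again by Cha and Kim \cite{CK23} with other methods. Kleinbock and Merrill \cite{KM15} proved a Dirichlet theorem for unit spheres of every dimension. O'Dorney \cite{OD} reduced the spectra of all conics with a rational point to a one-parameter family, up to scaling, by using quaternion rings. Our subject is the main result of Cha and Kim in \cite{CK}, which concerns the six spaces of Table~\ref{tab:spaces}. We state its circle and sphere cases together.

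\begin{table}[ht]
\[
\begin{array}{lccc}
\toprule
\bS & \F & K & C\\
\midrule
\bS^1_\I=\{\bx\in\R^2 : |\bx|^2=1\} & \R & \sqrt2\,\Q & \sqrt2\\
\bS^1_\II=\{\bx\in\R^2 : |\bx|^2=2\} & \R & \sqrt2\,\Q & 2\\
\bS^1_\III=\{\bx\in\R^3 : |\bx|^2=1,\ \sum x_i=1\} & \R & \Q & \sqrt2\\
\midrule
\bS^2_\I=\{\bx\in\R^3 : |\bx|^2=1\} & \CC & \Q(\sqrt{-1}) & \sqrt2\\
\bS^2_\II=\{\bx\in\R^3 : |\bx|^2=2\} & \CC & \Q(\sqrt{-2}) & \sqrt2\\
\bS^2_\III=\{\bx\in\R^4 : |\bx|^2=1,\ \sum x_i=1\} & \CC & \Q(\sqrt{-3}) & \sqrt2\\
\bottomrule
\end{array}
\]
\caption{The six spaces $\bS\subset\R^l$. The height on $K$ is $\HH_K(\alpha/\beta)=|\beta|^2$ for a reduced fraction $\alpha/\beta$ (see \S\ref{sec:heights}).}
\label{tab:spaces}
\end{table}

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{CK}}]\label{thm:main}
For each row of Table~\ref{tab:spaces}, there are a point $\bn\in\bS\cap\Q^l$ and a homeomorphism $\Phi:\F\to\bS\setminus\{\bn\}$ such that $\Phi(K)=(\bS\cap\Q^l)\setminus\{\bn\}$ and
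\[
L_{(\F,K)}(\xi)=C\cdot L_{(\bS,\bS\cap\Q^l)}(\Phi(\xi))
\qquad\text{for all }\xi\in\F\setminus K.
\]
\end{theorem}

\begin{corollary}
In all six cases, $\LLL(\bS,\bS\cap\Q^l)=C^{-1}\LLL(\F,K)$.
\end{corollary}

The corollary transfers known results on $\LLL(\F,K)$, such as those of A.~Schmidt \cite{Sch75}, to $\bS$. We refer to \cite{CK} for these applications.

We also recover the hyperbolic form of the correspondence. Write $\bB$ for the open ball bounded by $\bS$ in its affine span, $\bc$ for its center and $R$ for its radius. Put $\mathbb H=\F\times(0,\infty)$. The \emph{Ford horosphere} at $z\in K$ is the horosphere of $\mathbb H$ based at $z$ with Euclidean radius $1/(2\HH_K(z))$. For $\bz\in\bS\cap\Q^l$, let $\Sigma_\bz$ be the horosphere of $\bB$ based at $\bz$ with Euclidean radius
\[
\rho=\frac{R}{1+(2R/C)\HH_\bS(\bz)}.
\]

\begin{theorem}[{\cite[Theorem 1.5]{CK}}]\label{thm:horo}
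The map $\Phi$ is the boundary map of a hyperbolic isometry $\bar\Phi:\mathbb H\to\bB$, which sends the Ford horosphere at $z\in K$ onto $\Sigma_{\Phi(z)}$. If $\bz\ne\bz'$, then $\Sigma_\bz$ and $\Sigma_{\bz'}$ are tangent or disjoint.
\end{theorem}

Our maps $\Phi$ are the stereographic projections of \cite{CK}. As in that paper, Theorem~\ref{thm:main} follows quickly from an exact formula for $\HH_\bS(\Phi(z))$, and the work lies in proving this formula. In \cite[\S\S4--5]{CK}, each of the six maps is written in coordinates, and the resulting fraction is shown to be in lowest terms. For the spheres this takes a lemma on prime ideals of $K$, and in two cases an argument about the prime $2$. We replace those two sections by Lemma~\ref{lem:main}, whose proof needs neither coordinate formulas nor prime ideals. The expected height is easily seen to be a common denominator of $\Phi(z)$. If the true height were smaller, then $\Phi(z)$ and the image of a Farey neighbor of $z$ would be closer than two rational points of $\bS$ with their heights can be.

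The closest precedent for this argument is due to Northshield \cite{Nor}. He parametrized Ford circles and Eisenstein Ford spheres by the primitive solutions of $(\sum p_i)^2=\sum p_i^2$, which amounts to the height formula for $\bS^1_\III$ and $\bS^2_\III$. The idea of proving primitivity with a Farey neighbor appears in his Lemma 4.3, for $\bS^2_\III$, where it is combined with explicit polynomials and a barycentric tangency criterion. The separation of rational points is also well known on unit spheres; see \cite[Remark 3.3]{KdS}. What we add is that the distance formula for an inversion, together with a few integer points of $\bS$, makes these ideas work in all six cases at once.

We construct $\Phi$ in \S\ref{sec:setup} and record two facts about heights in \S\ref{sec:heights}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof} and Theorem~\ref{thm:horo} in \S\ref{sec:horo}. No result of the papers above is used.

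\section{Set up}\label{sec:setup}

Fix a row of Table~\ref{tab:spaces}. Let $n=\dim_\R\F$, and let $W$ be the affine span of $\bS$, of dimension $n+1$. Table~\ref{tab:points} lists numbers $\lambda_j\in K$ and points $\bn,\ba_0,\dots,\ba_n$ of $\bS\cap\Z^l$. With $\lambda_0=0$, they satisfy
\begin{equation}\label{eq:table}
|\ba_j-\bn|=C,\qquad |\ba_i-\ba_j|=C|\lambda_i-\lambda_j|\qquad(0\le i,j\le n).
\end{equation}
(For $i<j$, the squares of both sides of the second equation are, row by row, $4$; $8$; $2$; $2,2,4$; $2,4,6$; $2,2,2$.) The lattice $\Lambda=\sum\Z\lambda_j$ is $\sqrt2\,\Z$ when $K=\sqrt2\,\Q$, and is the ring of integers of $K$ otherwise. In every case $K=\sum\Q\lambda_j$.

\begin{table}[ht]
\[
\begin{array}{lcccccc}
\toprule
\bS & \bn & \ba_0 & \ba_1 & \ba_2 & \lambda_1 & \lambda_2\\
\midrule
\bS^1_\I & (0,1) & (-1,0) & (1,0) & & \sqrt2 &\\
\bS^1_\II & (1,1) & (-1,1) & (1,-1) & & \sqrt2 &\\
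\bS^1_\III & (0,0,1) & (0,1,0) & (1,0,0) & & 1 &\\
\midrule
\bS^2_\I & (0,0,1) & (0,-1,0) & (1,0,0) & (-1,0,0) & 1 & \sqrt{-1}\\
\bS^2_\II & (0,1,1) & (1,0,1) & (1,1,0) & (-1,0,1) & 1 & \sqrt{-2}\\
\bS^2_\III & (0,0,0,1) & (1,0,0,0) & (0,1,0,0) & (0,0,1,0) & 1 & \frac{1+\sqrt{-3}}2\\
\bottomrule
\end{array}
\]
\caption{An integer point $\bn$ of $\bS$ and some of its nearest neighbors.}
\label{tab:points}
\end{table}

Let $\varphi:\F\to W$ be the real affine map with $\varphi(\lambda_j)=\ba_j$. By \eqref{eq:table}, it multiplies the sides of a segment or a nondegenerate triangle by $C$, and hence it multiplies all distances by $C$. Its image is the unique hyperplane $\bP$ of $W$ through the $\ba_j$. The $\ba_j$ are rational and affinely independent, so $\varphi(K)=\bP\cap\Q^l$.

Next, let
\[
\Psi(\bx)=\bn+\frac{C^2(\bx-\bn)}{|\bx-\bn|^2}
\]
be the inversion with center $\bn$ and radius $C$. It is a continuous involution of $W\setminus\{\bn\}$, and it preserves rational points because $C^2\in\Z$. We recall two classical properties of inversions \cite[Chapter 3]{Bea}: a sphere through $\bn$, with $\bn$ removed, is mapped onto a hyperplane not containing $\bn$, and
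\[
|\Psi(\bx)-\Psi(\by)|=\frac{C^2|\bx-\by|}{|\bx-\bn|\,|\by-\bn|}.
\]
By \eqref{eq:table}, $\Psi$ fixes every $\ba_j$, so the hyperplane $\Psi(\bS\setminus\{\bn\})$ is $\bP$. Therefore
\[
\Phi=\Psi\circ\varphi:\F\longrightarrow\bS\setminus\{\bn\}
\]
is a homeomorphism with $\Phi(K)=(\bS\cap\Q^l)\setminus\{\bn\}$. In terms of the positive continuous function $N(z)=|\varphi(z)-\bn|^2/C^2$, we have
\begin{equation}\label{eq:Phi}
\Phi(z)=\bn+\frac{\varphi(z)-\bn}{N(z)},
\qquad
|\Phi(z)-\Phi(w)|^2=\frac{C^2|z-w|^2}{N(z)N(w)}.
\end{equation}

\section{Two facts about height functions}\label{sec:heights}

\subsection{The height function on $K$}
We use the conventions of \cite{CK}. If $K$ is one of the four fields in Table~\ref{tab:spaces}, then $\Lambda$ is a Euclidean domain, and $\alpha/\beta$ is \emph{reduced} when $\alpha,\beta\in\Lambda$ generate the unit ideal. If $K=\sqrt2\,\Q$, then $\alpha/\beta$ is \emph{reduced} when, for coprime integers $p$ and $q$,
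\[
(\alpha,\beta)=(\sqrt2\,p,\,q)\text{ with $q$ odd},
\quad\text{or}\quad
(\alpha,\beta)=(p,\,\sqrt2\,q)\text{ with $p$ odd}.
\]
Every $z\in K$ is a reduced fraction $\alpha/\beta$, and its height $H=\HH_K(z)=|\beta|^2$ depends only on $z$. It is immediate that
\begin{equation}\label{eq:integral}
H\in\Z,\qquad Hz=\alpha\bar\beta\in\Lambda,\qquad H|z|^2=|\alpha|^2\in\Z.
\end{equation}

\begin{lemma}[Farey neighbors]\label{lem:neighbor}
For every $z\in K$ there is $z'\in K$ with
\[
\HH_K(z)\HH_K(z')\,|z-z'|^2=1.
\]
\end{lemma}

\begin{proof}
Let $z=\alpha/\beta$ be reduced. It suffices to find a reduced fraction $z'=\alpha'/\beta'$ with $\alpha\beta'-\beta\alpha'=1$. When $K$ is a field, this is B\'ezout's identity. When $(\alpha,\beta)=(\sqrt2\,p,q)$, solve $2pq'-qp'=1$ in integers and take $(\alpha',\beta')=(p',\sqrt2\,q')$. When $(\alpha,\beta)=(p,\sqrt2\,q)$, solve $pq'-2qp'=1$ and take $(\alpha',\beta')=(\sqrt2\,p',q')$. Each equation has infinitely many solutions, at most one of which has $\beta'=0$. The equation itself shows that the other solutions give reduced fractions.
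\end{proof}

\subsection{The height function on $\bS\cap\Q^l$}

\begin{lemma}[Separation]\label{lem:separation}
Distinct points $\bz,\bz'\in\bS\cap\Q^l$ satisfy
\[
\HH_\bS(\bz)\HH_\bS(\bz')\,|\bz-\bz'|^2\ge C^2.
\]
\end{lemma}

\begin{proof}
Write $\bz=\bp/h$ and $\bz'=\bp'/h'$, where $h$ and $h'$ are the heights, and let $k=|\bz|^2=|\bz'|^2\in\{1,2\}$. Then
\[
hh'|\bz-\bz'|^2=2(khh'-\bp\cdot\bp')
\]
is a positive even integer. This settles the five cases with $C^2=2$. On $\bS^1_\II$, the equation $p_1^2+p_2^2=2h^2$ and the minimality of $h$ force $p_1$ and $p_2$ to be odd, and likewise for $\bp'$. Thus $k$ and $\bp\cdot\bp'$ are both even, and the integer above is a multiple of $4=C^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}[Main Lemma]\label{lem:main}
For every $z\in K$, we have $\HH_\bS(\Phi(z))=N(z)\HH_K(z)$.
\end{lemma}

\begin{proof}
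Put $H=\HH_K(z)$, $h=\HH_\bS(\Phi(z))$ and $q=HN(z)>0$. We first show that $h\le q$. If a real affine function $f:\F\to\R$ takes integer values at $\lambda_0,\dots,\lambda_n$, then it does so on all of $\Lambda$, and \eqref{eq:integral} gives
\[
Hf(z)=f(Hz)+(H-1)f(0)\in\Z.
\]
The coordinates of $\varphi-\bn$ are such functions. So is $w\mapsto N(w)-|w|^2$: it is affine because $\varphi$ is a similarity of ratio $C$, and its value at $\lambda_j$ is the integer $1-|\lambda_j|^2$ by \eqref{eq:table}. Hence
\[
q=H\bigl(N(z)-|z|^2\bigr)+H|z|^2\in\Z,
\qquad
q\,\Phi(z)=q\,\bn+H(\varphi(z)-\bn)\in\Z^l.
\]
This proves $h\le q$.

Now take $z'$ as in Lemma~\ref{lem:neighbor} and define $H',h',q'$ accordingly, so that also $h'\le q'$. By Lemma~\ref{lem:separation} and \eqref{eq:Phi},
\[
C^2\le hh'\,|\Phi(z)-\Phi(z')|^2\le qq'\,|\Phi(z)-\Phi(z')|^2=C^2HH'|z-z'|^2=C^2.
\]
Thus $hh'=qq'$, which forces $h=q$.
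\end{proof}

It remains to compare Lagrange numbers. In each of our spaces the heights are at least $1$, and a bounded set contains only finitely many points of bounded height (for $K$, use \eqref{eq:integral}). So, for any $M,\varepsilon>0$, only finitely many $Z$ satisfy both $\HH(Z)|P-Z|\le M$ and $|P-Z|\ge\varepsilon$. The upper limit in \eqref{eq:L} may therefore be taken as $Z\to P$.

For $\xi\in\F\setminus K$ and $z\in K$, Lemma~\ref{lem:main} and \eqref{eq:Phi} give
\[
\frac1{\HH_K(z)\,|\xi-z|}
=\sqrt{\frac{N(z)}{N(\xi)}}\cdot\frac{C}{\HH_\bS(\Phi(z))\,|\Phi(\xi)-\Phi(z)|}.
\]
The square root tends to $1$ as $z\to\xi$. Since $\Phi$ is a homeomorphism carrying $K$ onto the rational points of $\bS\setminus\{\bn\}$, taking upper limits proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:horo}}\label{sec:horo}

Let $\bu=(\bc-\bn)/R$. Expanding the definition of $\Psi$ gives
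\begin{equation}\label{eq:power}
R^2-|\Psi(\bx)-\bc|^2=\frac{C^2\bigl(2R\,\bu\cdot(\bx-\bn)-C^2\bigr)}{|\bx-\bn|^2}.
\end{equation}
In particular, $\bP$ has the equation $2R\,\bu\cdot(\bx-\bn)=C^2$ in $W$, and $\bu$ is its unit normal pointing away from $\bn$. Identify $\F$ with $\F\times\{0\}$. For $X=(w,t)\in\F\times\R$, put
\[
\bar\varphi(X)=\varphi(w)+Ct\,\bu,\qquad
N(X)=|\bar\varphi(X)-\bn|^2/C^2,\qquad
\bar\Phi=\Psi\circ\bar\varphi.
\]
Then $\bar\varphi$ is a similarity of ratio $C$ onto $W$. So $\bar\Phi$ is a M\"obius map extending $\Phi$, with $\bar\Phi(\infty)=\bn$, and it again satisfies \eqref{eq:Phi}. For $\by=\bar\Phi(X)$, equations \eqref{eq:power} and \eqref{eq:Phi} give
\[
R^2-|\by-\bc|^2=\frac{2RCt}{N(X)},\qquad |d\by|=\frac{C\,|dX|}{N(X)}.
\]
Hence $\bar\Phi$ maps $\mathbb H$ onto $\bB$ and pulls the hyperbolic metric $2R|d\by|/(R^2-|\by-\bc|^2)$ back to $|dX|/t$.

Let $z\in K$ and $\bz=\Phi(z)$. The same equations give
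\[
\frac{R^2-|\by-\bc|^2}{|\by-\bz|^2}=\frac{2R}{C}\,N(z)\,\frac{t}{|X-z|^2}.
\]
The Ford horosphere at $z$ is defined by $t/|X-z|^2=\HH_K(z)$. By Lemma~\ref{lem:main}, its image is defined by
\[
R^2-|\by-\bc|^2=\kappa\,|\by-\bz|^2,\qquad\text{where }\kappa=(2R/C)\HH_\bS(\bz).
\]
Completing the square shows that this is the sphere with center $\bc+\frac{\kappa}{1+\kappa}(\bz-\bc)$ and radius $\frac{R}{1+\kappa}$, namely $\Sigma_\bz$.

Finally, let $\bz\ne\bz'$ be rational points of $\bS$ with heights $h,h'$, and let $\rho,\rho'$ be the radii of $\Sigma_\bz,\Sigma_{\bz'}$. The center of $\Sigma_\bz$ is $\bc+s(\bz-\bc)$ with $s=1-\rho/R=2h\rho/C$, and similarly for $\Sigma_{\bz'}$. The squared distance between the two centers is therefore
\[
R^2(s-s')^2+ss'|\bz-\bz'|^2
=(\rho-\rho')^2+4\rho\rho'\,\frac{hh'|\bz-\bz'|^2}{C^2}.
\]
By Lemma~\ref{lem:separation} this is at least $(\rho+\rho')^2$, so the two horospheres are tangent or disjoint. \qed

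\end{document}
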